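\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\BS}{\mathrm{BS}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\orb}{orb}

\title{The profinite isomorphism problem for\\ generalized Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
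We determine when two generalized Baumslag--Solitar (GBS) groups have the same finite quotients. The answer is a complete invariant read off from the labelled graph: a localized set of conjugacy classes of elliptic elements, together with its power maps and a divisor recording the vertices and edges. It follows that the profinite isomorphism problem for GBS groups is decidable, and lies in NP. We also prove that a residually finite GBS group is distinguished from every other GBS group by its finite quotients.
\end{abstract}

\section{Introduction}

The profinite isomorphism problem for a class of groups asks for an algorithm deciding whether two members of the class have the same finite quotients. It is unsolvable for finitely presented residually finite groups \cite{BW14}, and solvable for virtually polycyclic groups \cite{Seg26}. We study it for generalized Baumslag--Solitar groups (GBS groups), the fundamental groups of finite graphs of infinite cyclic groups. One such group can be presented by infinitely many reduced labelled graphs, and comparing two graphs is already delicate when the question is abstract isomorphism (see \cite{For06,ACK25a,ACK25b}).

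The finite quotients of the solvable groups $\BS(1,n)$ were studied by Moldavanskii and Sibyakova \cite{MS95}, and Wykowski \cite{Wyk25} proved that they determine $\BS(1,n)$ among all finitely generated residually finite groups. Wang \cite{Wan24} showed that residually finite Baumslag--Solitar groups are distinguished from one another by their finite quotients. Bridson and Piwek \cite{BP24} proved the same for free-by-cyclic groups with centre, which are the GBS groups with centre. Cohen and Wykowski \cite{CW24} described the profinite completion of an arbitrary GBS group as a graph of procyclic groups, and determined when it has the same cohomology as the group.

These classification results all concern residually finite groups, and a GBS group is residually finite only if it is unimodular or some $\BS(1,n)$ \cite{Lev15}. To our knowledge, no criterion was available for comparing the finite quotients of general GBS groups, or even of all the residually finite ones. We settle both questions.

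\begin{introthm}[Theorem \ref{thm:algorithm}]\label{intro:algorithm}
There is an algorithm that decides whether the groups of two given GBS graphs have the same finite quotients. With labels written in binary, this problem lies in {\rm NP}.
\end{introthm}

\begin{introthm}[Theorem \ref{thm:rigidity}]\label{intro:rigidity}
Let $G,G'$ be GBS groups with the same finite quotients. If $G$ is residually finite, then $G\cong G'$.
\end{introthm}

The problem in Theorem \ref{intro:algorithm} is at least as hard as graph isomorphism (Remark \ref{rmk:GI}). In Theorem \ref{intro:rigidity} we do not assume that $G'$ is residually finite. The conclusion fails for general $G$ (Section \ref{sec:examples}), and the analogous statement fails for free-by-cyclic groups \cite{NB26}.

\paragraph{Description of the invariant.}
Let $\Gamma$ be a GBS graph, and let $\sigma$ be the finite set of primes occurring in its modular group. In a finite quotient, the $\sigma$-part of the order of the generator of a vertex $v$ divides a computable integer $\nu(v)$. We replace the vertex group $\Z$ by $\Z[1/\sigma]\times\Z/\nu(v)$, and we identify elements of these new groups according to the edge relations. The result is the \emph{class set} $X(\Gamma)$. The multiplicative monoid of the ring $R=\Z[1/\sigma]\times\prod_{p\in\sigma}\Z_p$ acts on it by power maps. Each vertex and each edge determines an $R^\times$-orbit in $X(\Gamma)$, and the formal sum of the vertex orbits minus the edge orbits is the \emph{Euler divisor} $\chi(\Gamma)$.

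\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $\Gamma,\Gamma'$ be GBS graphs whose groups are not virtually abelian. The following are equivalent:
\begin{enumerate}
\item The two groups have the same finite quotients.
\item The graphs have the same set $\sigma$, and there is an $R$-equivariant bijection $X(\Gamma)\to X(\Gamma')$ taking $\chi(\Gamma)$ to $\chi(\Gamma')$.
\end{enumerate}
\end{introthm}

\begin{ex}
Consider the groups
\[
G=\gen{a,s,t\mid s^{-1}as=a^4,\ t^{-1}a^3t=a^{21}},\qquad
G'=\gen{a,s,t\mid s^{-1}as=a^7,\ t^{-1}a^3t=a^{12}}.
\]
Both have modular group $\gen{4,7}$ and abelianization $\Z^2\times\Z/3$, and both become $(\Z/3\times\Z)*\Z$ when $a^3$ is killed. Here $\sigma=\{2,7\}$ and $\nu=1$. The class set of $G$ is $\Z[1/14]$ modulo the relations $x\sim4x$ for all $x$, and $x\sim7x$ for $x$ divisible by $3$. For $G'$ the roles of $4$ and $7$ are exchanged. An element generating the class set has stabilizer $\gen4\le\Z[1/14]^\times$ in the first case and $\gen7$ in the second. Hence $G$ and $G'$ have different finite quotients.
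\end{ex}

The orbits in $X(\Gamma)$ play the role of the poset of finite subgroups used in \cite{BP24}. The example shows that in general one must also keep track of the action of the units. We prove that (2) implies (1) with a formula counting homomorphisms to finite groups. For the converse, an isomorphism of profinite completions gives a solution in $\wh\Z^\times$ to a finite system of equations, and a theorem of Chevalley turns it into a solution in $R^\times$.

\section{GBS graphs and class sets}

In this section we fix notation, list the external results that we need, and construct the invariant.

\subsection{GBS graphs}

Graphs are finite and connected, with the conventions of \cite{Ser80}. We write $V$ for the vertices, $E$ for the oriented edges, $\bar e$ for the reverse of $e$, and $\iota e,\tau e$ for its endpoints. We write $E^+$ for a choice of one edge from each pair $\{e,\bar e\}$. A \textbf{cell} is a vertex or such a pair.

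A \textbf{GBS graph} is a graph $\Gamma$ with labels $\psi:E\to\Z\setminus\{0\}$. Given a maximal tree $T$, its group is
\[
G=\gen{a_v\ (v\in V),\ t_e\ (e\in E)\mid t_{\bar e}=t_e^{-1},\ \ t_e^{-1}a_{\iota e}^{\psi(\bar e)}t_e=a_{\tau e}^{\psi(e)},\ \ t_e=1\text{ for }e\in T}.
\]
The group of $\Gamma'$ is denoted $G'$. A single loop with labels $m,n$ gives $\BS(m,n)$. We call $G$ \textbf{elementary} if it is virtually abelian, that is, if it is $\Z$, $\Z^2$ or the Klein bottle group.

The following standard moves do not change the group (see \cite{For06}). A \textbf{sign-change} negates all labels at a vertex, or both labels of an edge. A \textbf{slide} applies to edges $d\ne e,\bar e$ with $\tau d=\iota e$ and $\psi(d)=k\psi(\bar e)$; it moves the terminal end of $d$ to $\tau e$ and gives it the label $k\psi(e)$. Finally, an edge that has a label $\pm1$ and is not a loop can be collapsed. A graph with no such edge is \textbf{reduced}.

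The \textbf{modulus} of a path $\gamma=(e_1,\dots,e_\ell)$ is $\Delta(\gamma)=\prod_i\psi(e_i)/\psi(\bar e_i)$. The moduli of closed paths form the \textbf{modular group} $\Delta(\Gamma)\le\Q^\times$. Let $\sigma$ be the set of primes at which some element of $\Delta(\Gamma)$ has non-zero valuation, and let $\pi$ be the set of all other primes. We call $\Gamma$ \textbf{unimodular} if $\sigma=\emptyset$.

A \textbf{$\sigma$-number} is a positive integer with all prime factors in $\sigma$, and similarly for $\pi$. Put $\Lambda=\Z[1/\sigma]$. Each $q\in\Q^\times$ factors uniquely as $q_\sigma q_\pi$, with $q_\sigma\in\Lambda^\times$ and $q_\pi$ a quotient of $\pi$-numbers. Writing $\Z_\sigma=\prod_{p\in\sigma}\Z_p$ and $\Z_\pi=\prod_{p\in\pi}\Z_p$, we set
\[
R=\Lambda\times\Z_\sigma\ \subseteq\ \Z_\pi\times\Z_\sigma=\wh\Z .
\]
This ring contains $\Z$ diagonally, and equals $\Z$ when $\sigma=\emptyset$. An element of a profinite group can be raised to any exponent in $\wh\Z$, hence to any exponent in $R$.

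\subsection{Profinite tools}

We denote by $\wh G$ the profinite completion of $G$, and use the following results.

\begin{thm}\label{thm:tools}\leavevmode
\begin{enumerate}
\item {\rm\cite{DFPR82}} Two finitely generated groups have the same finite quotients if and only if their profinite completions are isomorphic.
\item Let $H$ be the fundamental group of a finite graph of finite groups. Then $H$ is virtually free {\rm\cite{Ser80}} and conjugacy separable {\rm\cite{Dye79}}, and every finite subgroup of $\wh H$ is conjugate into a vertex group {\rm\cite{ZM88}}.
\item {\rm\cite[Section 8.6]{RZ10}} A free profinite group of finite rank at least $2$ has no non-trivial closed normal procyclic subgroup.
\item {\rm(Chevalley \cite{Che51})} Let $D\le\Lambda^\times$ and $j\ge1$. There is a $\pi$-number $k$ such that every element of $D$ congruent to $1$ modulo $k$ is a $j$-th power in $D$.
\end{enumerate}
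\end{thm}

\subsection{Order functions}

\begin{defn}
An \textbf{order function} is a map $\omega:V\to\Z_{>0}$ such that, for every edge $e$,
\[
\frac{\omega(\tau e)}{\gcd(\omega(\tau e),\psi(e))}=\frac{\omega(\iota e)}{\gcd(\omega(\iota e),\psi(\bar e))}.
\]
We denote this common value by $\omega(e)$.
\end{defn}

The orders of the $a_v$ in any finite quotient of $G$ form an order function. The condition can be checked one prime at a time: for $x=v_p\circ\omega$ it reads
\begin{equation}\label{eq:order}
\max\{x(\tau e)-v_p\psi(e),0\}=\max\{x(\iota e)-v_p\psi(\bar e),0\}.
\end{equation}

\begin{lem}\label{lem:orders}\leavevmode
\begin{enumerate}
\item Among order functions whose values are $\sigma$-numbers there is one, $\nu$, divisible by all the others. Its values divide $\prod_{e\in E}\psi(e)$.
\item There is a function $h$ from cells to $\pi$-numbers with $h(\tau e)=\psi(e)_\pi\,h(e)$ for all $e\in E$.
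\item For every $\pi$-number $k$, the product $kh\nu$ is an order function. Every order function divides one of this form.
\end{enumerate}
\end{lem}
\begin{proof}
Solutions of \eqref{eq:order} are closed under pointwise maximum. Let $x$ be a solution for $p\in\sigma$. Both sides of \eqref{eq:order} must vanish for some edge $e_0$; otherwise $x(\tau e)-x(\iota e)=v_p\Delta(e)$ for all $e$, so that $p\notin\sigma$. Thus $x(\iota e_0)\le v_p\psi(\bar e_0)$. Also $x(\iota e)\le x(\tau e)+v_p\psi(\bar e)$ for every $e$. Following a shortest path from $v$ to $\iota e_0$, we get $x(v)\le\sum_ev_p\psi(e)$. This proves (1).

For (2), let $\gamma_v$ be the path in $T$ from a base vertex to $v$, and put
\[
h(v)=\Delta(\gamma_v)_\pi\prod_{e\in E}\psi(e)_\pi .
\]
Closed paths have modulus with trivial $\pi$-part, so $h(\tau e)/\psi(e)_\pi=h(\iota e)/\psi(\bar e)_\pi$. Call this number $h(e)$. It is an integer, because $\gamma_{\iota e}$ repeats no edge and does not contain $e$.

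The first claim of (3) follows from (1) and (2). For the second, the $\sigma$-part of an order function is again an order function, so it divides $\nu$, and the $\pi$-part divides $kh$ for suitable $k$.
\end{proof}

We fix $h$ as in this proof.

\subsection{The class set and the Euler divisor}

\begin{defn}\label{def:class-set}
Let $B_v=\Lambda\times\Z/\nu(v)$, a cyclic $R$-module with generator $1_v=(1,1)$. The \textbf{class set} $X(\Gamma)$ is the quotient of $\bigsqcup_vB_v$ by the equivalence relation generated by
\[
r\psi(\bar e)\,1_{\iota e}\sim r\psi(e)\,1_{\tau e}\qquad(e\in E,\ r\in R).
\]
The multiplicative monoid of $R$ acts on $X(\Gamma)$. We write $[v]$ for the class of $1_v$, and $[e]=\psi(e)[\tau e]=[\bar e]$. The \textbf{Euler divisor} is
\[
\chi(\Gamma)=\sum_{v\in V}\orb[v]-\sum_{e\in E^+}\orb[e],
\]
an element of the free abelian group on the set of orbits $\orb\xi=R^\times\xi$.
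\end{defn}

\begin{rmk}
With $\Z$ in place of $B_v$, the same construction gives the conjugacy classes of elliptic elements of $G$. These are the classes described by affine paths in \cite{ACK25a}.
\end{rmk}

We say that $\Gamma,\Gamma'$ have \textbf{isomorphic invariants} if they have the same $\sigma$ and there is an $R$-equivariant bijection $X(\Gamma)\to X(\Gamma')$ taking $\chi(\Gamma)$ to $\chi(\Gamma')$.

\subsection{A normal form for classes}

It is convenient to place all the $B_v$ inside one $R$-module, $M=\Q\times\Lambda/\Z$. For a cell $c$ put
\[
\mu_c=\Big(\frac1{h(c)},\frac1{\nu(c)}\Big),\qquad M_c=R\mu_c,\qquad M_0=\Lambda\times0 .
\]
Then $M_0\subseteq M_e\subseteq M_{\iota e}\cap M_{\tau e}$. We identify $B_v$ with $M_v$ by $1_v\mapsto\mu_v$, and write $[v,x]$ for the class of $x\in M_v$.

An element $x=(x_1,x_2)\in M$ is \textbf{regular} if $x_1\neq0$. Its \textbf{height} is then $|x|=(x_1)_\pi$, and its \textbf{torsion order} is the order of $x_2$. Two regular elements differ by a factor in $R^\times$ exactly when they have the same height and torsion order.

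By the definitions of $h(e)$ and $\nu(e)$, we have $\psi(e)\mu_{\tau e}=\varepsilon(e)\mu_e$ for some $\varepsilon(e)\in R^\times$ with first coordinate $\psi(e)_\sigma$. Put $\delta(e)=\varepsilon(e)/\varepsilon(\bar e)$, and extend $\delta$ multiplicatively to paths. For a closed path $\gamma$, the first coordinate of $\delta(\gamma)$ is $\Delta(\gamma)$. The relations of Definition \ref{def:class-set} now read
\[
[\iota e,x]=[\tau e,\delta(e)x]\qquad(x\in M_e).
\]
Let $\Gamma_x$ be the subgraph of the cells $c$ with $x\in M_c$. It does not change when $x$ is multiplied by a unit, so we obtain the following.

\begin{lem}[Normal form]\label{lem:normal-form}
We have $[v,x]=[w,y]$ if and only if $y=\delta(\gamma)x$ for some path $\gamma$ in $\Gamma_x$ from $v$ to $w$. In particular, regularity, height and torsion order depend only on the class. Two regular classes $[v,x],[w,y]$ lie in the same orbit if and only if they have the same height and torsion order, and $v,w$ lie in the same component of $\Gamma_x$.
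\end{lem}

\begin{lem}\label{lem:intrinsic}
An equivariant bijection $f:X(\Gamma)\to X(\Gamma')$ preserves regularity and torsion orders, and multiplies all heights by one constant. If such an $f$ exists, then $\Delta(\Gamma)=\Delta(\Gamma')$.
\end{lem}
\begin{proof}
A class $\xi$ is regular if and only if $(0,1)\xi\ne\xi$. Its torsion order is the least $\sigma$-number $j$ with $(1,j)\xi=(1,0)\xi$. The ratio $|f(\xi)|/|\xi|$ is unchanged on passing to a regular multiple of $\xi$. Any two regular classes have a common regular multiple, because $\Gamma_x=\Gamma$ for $x\in M_0$. Finally, Lemma \ref{lem:normal-form} shows that $\Delta(\Gamma)$ is the set of $\lambda\in\Lambda^\times$ such that $(\lambda,1)$ fixes some regular class.
\end{proof}

\section{Finite quotients of GBS groups}

This section proves Theorems \ref{intro:main} and \ref{intro:algorithm}. In Section \ref{sec:counting} we show that the invariant determines the finite quotients. In Sections \ref{sec:vertex} and \ref{sec:conjugacy} we recognize vertex groups, their conjugacy relations and the Euler divisor inside $\wh G$. In Section \ref{sec:descent} we pass from $\wh\Z$ to $R$, and in Section \ref{sec:classification} we conclude.

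\subsection{Counting homomorphisms}\label{sec:counting}

Let $Q$ be a finite group. The monoid $R$ acts by powers on the set $\Cl(Q)$ of conjugacy classes. For $y\in\Cl(Q)$, let $z(y)$ be the order of the centralizer of an element of $y$. This number is constant on $R^\times$-orbits.

\begin{prop}[Counting formula]\label{prop:counting}
We have
\[
|\Hom(G,Q)|=|Q|\sum_{\kappa}\ \frac{\prod_{e\in E^+}z(\kappa[e])}{\prod_{v\in V}z(\kappa[v])},
\]
where $\kappa$ ranges over the $R$-equivariant maps $X(\Gamma)\to\Cl(Q)$. Consequently, graphs with isomorphic invariants give groups with the same finite quotients.
\end{prop}
\begin{proof}
Let $F$ be given by the presentation of $G$ without the relations $t_e=1$. The tuples $(q_v)\in Q^V$ that are trivial at a base vertex act on $\Hom(F,Q)$, replacing the images of $a_v$ and $t_e$ by $q_v^{-1}a_vq_v$ and $q_{\iota e}^{-1}t_eq_{\tau e}$. This action is free, and each orbit contains exactly one homomorphism killing $t_e$ for all $e\in T$. Hence $|\Hom(F,Q)|=|Q|^{|V|-1}|\Hom(G,Q)|$.

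Now sort the homomorphisms $F\to Q$ by the conjugacy classes $y_v$ of the images of the $a_v$. These must satisfy $y_{\iota e}^{\psi(\bar e)}=y_{\tau e}^{\psi(e)}$; call this class $y_e$. For such a tuple of classes there are $|Q|/z(y_v)$ choices for the image of $a_v$, and then $z(y_e)$ choices for the image of $t_e$, for each $e\in E^+$.

The orders of the elements in the classes $y_v$ form an order function, so their $\sigma$-parts divide $\nu(v)$. Thus $r\mapsto y_v^r$ factors through $B_v$. The tuples $(y_v)$ therefore correspond exactly to the equivariant maps $\kappa$, by $y_v=\kappa[v]$. This proves the formula.

The summand depends only on $\kappa$ and $\chi(\Gamma)$. So isomorphic invariants give the same number of homomorphisms to every finite group. By induction on $|Q|$, they give the same number of epimorphisms.
\end{proof}

\subsection{Vertex groups in the profinite completion}\label{sec:vertex}

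For a $\pi$-number $k$, let $G_k$ be the quotient of $G$ by the relations $a_v^{kh(v)\nu(v)}=1$. Since $kh\nu$ is an order function, $G_k$ is the fundamental group of a graph of finite cyclic groups. Sending $a_v$ to $\mu_v$ identifies its vertex and edge groups with the $M_c/kM_0$, and the edge $e$ acts by multiplication by $\delta(e)$. By Lemma \ref{lem:orders}, every finite quotient of $G$ factors through some $G_k$.

We keep the names $a_v,t_e$ for their images in $\wh G$. Let $A_v$ and $A_e$ be the closed subgroups generated by $a_v$ and $a_{\tau e}^{\psi(e)}$. The groups $G_k$ are residually finite, so $A_v\cong\Z_\pi\times\Z/\nu(v)$ (compare \cite{CW24}). We can thus define $\alpha_v:M_v\to A_v$ by $\alpha_v(r\mu_v)=a_v^r$, and we have
\begin{equation}\label{eq:alpha}
t_e^{-1}\alpha_{\iota e}(x)\,t_e=\alpha_{\tau e}(\delta(e)x)\qquad(x\in M_e).
\end{equation}

The closure of $\alpha_v(M_0)$ is the subgroup of $A_v$ of index $h(v)\nu(v)$. By \eqref{eq:alpha} it is independent of $v$ and normal in $\wh G$; call it $N$. Then $N\cong\Z_\pi$, its open subgroups are the powers $N^k$ for $\pi$-numbers $k$, and $\wh G/N^k=\wh{G_k}$. The elements $a_v$ centralize $N$, and the product of the $t_e$ along a closed path $\gamma$ acts on $N$ as $\Delta(\gamma)\in\Z_\pi^\times=\Aut(N)$.

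\begin{lem}\label{lem:elementary}
The following are equivalent: $G$ is elementary; $\wh G$ is virtually abelian; $\sigma=\emptyset$ and $G_1$ is virtually cyclic.
\end{lem}
\begin{proof}
The first condition clearly implies the second. An open abelian subgroup of $\wh G$ centralizes an open subgroup of $N$, hence all of $N$. So if $\wh G$ is virtually abelian, then $\Delta(\Gamma)$ is finite and $\sigma=\emptyset$. Moreover $G_1$ is then virtually free and virtually abelian, hence virtually cyclic. Finally, if $\sigma=\emptyset$, then $\gen{a_v^{h(v)}}$ is a normal subgroup of $G$ with quotient $G_1$. If $G_1$ is virtually cyclic, it follows that $G$ is virtually abelian.
\end{proof}

\begin{lem}\label{lem:normal}
If $G$ is non-elementary, then every closed normal procyclic subgroup $C\le\wh G$ has finite image in $\wh G/N$.
\end{lem}
\begin{proof}
This is clear if $G_1$ is finite, and follows from Theorem \ref{thm:tools}(3) if $G_1$ is not virtually cyclic. So suppose that $G_1$ has an infinite cyclic subgroup $\gen t$ of finite index. By Lemma \ref{lem:elementary} we have $\sigma\ne\emptyset$. Hence $t$ acts on $N$ as an element $\lambda\in\Lambda^\times$ of infinite order.

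We claim that the closure of $\gen t$ acts faithfully on $N$. Suppose that $\lambda^b=1$ in $\Z_\pi^\times$, with $b\in\wh\Z$. Given $j\ge1$, take $k$ as in Theorem \ref{thm:tools}(4) for $D=\gen\lambda$. Choose an integer $b_0$ congruent to $b$ modulo $j$ and modulo $|(\Z/k)^\times|$. Then $\lambda^{b_0}\equiv1\bmod k$, so $j$ divides $b_0$, and hence $b$. As $j$ is arbitrary, $b=0$. This proves the claim, so the action of $\wh G/N$ on $N$ has finite kernel.

Let $c\in C$ act on $N$ as $u\in\Z_\pi^\times$. Since $C$ is normal, it contains $[c,N]=N^{u-1}$. Since $C$ is abelian, $c$ acts trivially on this subgroup. Thus $(u-1)^2=0$ and $u=1$. So the image of $C$ lies in the finite kernel.
\end{proof}

\begin{prop}[Recognizing vertex groups]\label{prop:vertex}
Let $G,G'$ be non-elementary, and let $\varphi:\wh G\to\wh{G'}$ be an isomorphism. Then $\sigma=\sigma'$, and $\varphi(N)\cap N'$ is open in both $\varphi(N)$ and $N'$. For each $v\in V$, the element $\varphi(a_v)$ is conjugate to $a_w^{du}$ for some $w\in V'$, $d\in\Z_{>0}$ and $u\in\wh\Z^\times$. The class $d[w]$ has torsion order $\nu(v)$.
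\end{prop}
\begin{proof}
Lemma \ref{lem:normal}, applied to $\varphi(N)$ and to $\varphi^{-1}(N')$, shows that the intersection is open in both groups. Hence $\Z_\pi\cong\Z_{\pi'}$ and $\sigma=\sigma'$.

It also follows that $\varphi(A_v)$ has finite image in $\wh{G'}/N'=\wh{G'_1}$. By Theorem \ref{thm:tools}(2), a conjugate of $\varphi(A_v)$ lies in $A_wN'=A_w$ for some $w\in V'$. This conjugate contains the normal subgroup $\varphi(N)\cap N'$, so it has finite index $d$ in $A_w$. Its generators are therefore of the form $a_w^{du}$ with $u\in\wh\Z^\times$. The order of its torsion subgroup is both $\nu(v)$ and the torsion order of $d[w]$.
\end{proof}

\subsection{Conjugacy and the Euler divisor}\label{sec:conjugacy}

For regular classes $\xi,\eta$, put
\[
U(\xi,\eta)=\{s\in R^\times: s\xi=\eta\}.
\]
This set is empty or a coset of the stabilizer of $\xi$.

\begin{lem}[Profinite conjugacy]\label{lem:conjugacy}
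Let $x\in M_v$ and $y\in M_w$ be regular, and let $u\in\wh\Z^\times$. If $\alpha_v(x)^u$ is conjugate to $\alpha_w(y)$ in $\wh G$, then $U([v,x],[w,y])$ is non-empty and $u$ lies in its closure in $\wh\Z^\times$.

Consequently, $\alpha_v(x)$ and $\alpha_w(y)$ generate conjugate closed subgroups if and only if $[v,x]$ and $[w,y]$ lie in the same orbit.
\end{lem}
\begin{proof}
Let $k$ be a $\pi$-number, and let $\bar x,\bar y$ be the images of $x,y$ in $M/kM_0$. The elements $u\bar x$ and $\bar y$ of the vertex groups of $G_k$ are conjugate in $\wh{G_k}$. By conjugacy separability they are conjugate in $G_k$. The vertex groups are abelian, so the normal form theorem for graphs of groups says that these elements are joined by a chain of edge identifications. Since $kM_0\subseteq M_e$, a unit multiple of $\bar x$ lies in $M_e/kM_0$ if and only if $x\in M_e$. Thus there is a path $\gamma_k$ in $\Gamma_x$ from $v$ to $w$ with
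\[
\delta(\gamma_k)\,u\,\bar x=\bar y .
\]

For $k$ sufficiently divisible, the order of $\bar x$ is $k/|x|$ times the torsion order of $x$, and likewise for $\bar y$. These two orders agree. So $x,y$ have the same height and torsion order, and $y=sx$ for some $s\in R^\times$. It follows that $u\equiv s\,\delta(\gamma_k)^{-1}$ modulo the order of $\bar x$.

Let $s_k\in R^\times$ have the first coordinate of $s\,\delta(\gamma_k)^{-1}$ and the second coordinate of $u$. Then $\delta(\gamma_k)s_kx=y$, so $s_k\in U([v,x],[w,y])$. Moreover $s_k\to u$ as $k$ becomes more divisible. This proves the first statement. The second follows from the first and \eqref{eq:alpha}.
\end{proof}

We may therefore identify regular orbits with certain conjugacy classes of closed subgroups of $\wh G$. Under this identification $\chi(\Gamma)=\sum_v\{A_v\}-\sum_{e\in E^+}\{A_e\}$, where braces denote conjugacy classes.

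\begin{prop}[Recognizing the Euler divisor]\label{prop:euler}
If $G,G'$ are non-elementary, then every isomorphism $\varphi:\wh G\to\wh{G'}$ takes $\chi(\Gamma)$ to $\chi(\Gamma')$.
\end{prop}
\begin{proof}
Identify the two completions by $\varphi$. Consider the finitely many subgroups $A_c$, where $c$ is a cell of $\Gamma$ or of $\Gamma'$. By Proposition \ref{prop:vertex}, $N\cap N'$ is open in each vertex group. By compactness we can choose an open normal subgroup $K$, with quotient $Q$, such that:
\begin{itemize}
\item two of the $A_c$ have conjugate images $Q_c$ in $Q$ only if they are conjugate;
\item $K\cap A_v\subseteq N\cap N'$ for every vertex $v$ of either graph.
\end{itemize}
Then $L=K\cap N\cap N'$ equals $K\cap A_v$ for every vertex of either graph. Also $L=N^k=(N')^{k'}$ for some $k,k'$.

Let $F$ be the kernel of $G_k\to Q$, so that $\wh F=K/L$. The vertex groups $A_v/L$ of $G_k$ inject into $Q$, so $F$ acts freely on the Bass--Serre tree of $G_k$. The quotient is a finite graph with fundamental group $F$. The group $Q$ acts on it without inversions, with one orbit $Q/Q_c$ for each cell $c$ of $\Gamma$. Fix a prime $\ell$. The cellular chain complex gives an equality of virtual representations of $Q$:
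\[
\sum_{v\in V}\Q_\ell[Q/Q_v]-\sum_{e\in E^+}\Q_\ell[Q/Q_e]=\Q_\ell-H_1(F;\Q_\ell).
\]
Now $H_1(F;\Z_\ell)$ is the maximal abelian pro-$\ell$ quotient of $K/L$, with $Q$ acting by conjugation. So the right-hand side is the same for $\Gamma$ and $\Gamma'$.

The permutation characters of $Q/C$, for pairwise non-conjugate cyclic subgroups $C$, are linearly independent. Indeed, the character of $Q/C$ is non-zero at $g$ exactly when $g$ is conjugate into $C$, so their values on generators of these subgroups form a triangular matrix with non-zero diagonal. Hence the two signed sums of conjugacy classes of the $Q_c$ agree. By the choice of $K$, so do the two signed sums of the $\{A_c\}$.
\end{proof}

\subsection{From profinite units to rational units}\label{sec:descent}

Let $\Gamma,\Gamma'$ be disjoint GBS graphs with the same $\sigma$. We regard $\psi,h,\nu$ as defined on their union.

\begin{defn}
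A \textbf{matching} consists of a map $\beta$ from $V\sqcup V'$ to itself, sending $V$ into $V'$ and $V'$ into $V$, and positive integers $d_v$ such that $d_v[\beta v]$ has torsion order $\nu(v)$ for all $v\in V\sqcup V'$. Its \textbf{system}, in unknowns $s_v\in R^\times$, is
\begin{align}
s_{\iota e}s_{\tau e}^{-1}\cdot\psi(\bar e)d_{\iota e}[\beta\iota e]&=\psi(e)d_{\tau e}[\beta\tau e]&&(e\in E\sqcup E'),\label{eq:edge}\\
s_vs_{\beta v}\cdot d_vd_{\beta v}[\beta\beta v]&=[v]&&(v\in V\sqcup V').\label{eq:vertex}
\end{align}
\end{defn}

\begin{lem}\label{lem:system}
For a solution of the system, the rule $r[v]\mapsto rs_vd_v[\beta v]$ defines mutually inverse equivariant bijections between $X(\Gamma)$ and $X(\Gamma')$. Every equivariant bijection arises in this way from a matching in which $(d_v)_\sigma$ divides $\nu(\beta v)$ for all $v$.
\end{lem}
\begin{proof}
The condition on torsion orders makes the rule well defined on $B_v$. By \eqref{eq:edge} it respects the edge relations, and by \eqref{eq:vertex} the two maps are inverse to each other. Conversely, every regular class can be written as $s\,d[w]$, with $s\in R^\times$ and $d$ a positive integer such that $d_\sigma$ divides $\nu(w)$. Apply this to the images of the classes $[v]$ under the bijection and its inverse, and use Lemma \ref{lem:intrinsic}.
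\end{proof}

Each equation of the system has the form $m_i(s)\in U_i$. Here $m_i$ is a monomial in the unknowns, and $U_i=U(\xi_i,\eta_i)$ for two regular classes. Let $\nu_0$ be the least common multiple of all the $\nu(v)$. The group $R^\times$ acts on both class sets through the finitely generated abelian group
\[
S=\Lambda^\times\times(\Z/\nu_0)^\times .
\]

\begin{prop}[Descent]\label{prop:descent}
Suppose that there are $u_v\in\wh\Z^\times$ such that $m_i(u)$ lies in the closure of $U_i$ for every $i$. Then the system has a solution in $R^\times$.
\end{prop}
\begin{proof}
Fix $v_0\in V$. Divide all the $u_v$ with $v\in V$ by $u_{v_0}$, and multiply all those with $v\in V'$ by $u_{v_0}$. This changes no monomial, so we may assume that $u_{v_0}=1$. The closure of $R^\times$ is a subgroup containing every $m_i(u)$. By \eqref{eq:edge} and the connectedness of $\Gamma$, it contains $u_v$ for all $v\in V$. By \eqref{eq:vertex}, it also contains $u_v$ for all $v\in V'$.

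Each $U_i$ is non-empty, so it is the preimage of a coset of a subgroup $H_i\le S$. The monomials define a homomorphism
\[
\Phi:S^{V\sqcup V'}\to\prod_iS/H_i,
\]
and the cosets define an element $c$ of the target. We must show that $c$ lies in the image of $\Phi$.

Let $j\ge1$, and take $k$ as in Theorem \ref{thm:tools}(4) for $D=\Lambda^\times$. Choose $s_v\in R^\times$ and $c_i\in U_i$ with $s_v\equiv u_v$ and $c_i\equiv m_i(u)$ modulo $k\nu_0$. Then $m_i(s)/c_i\equiv1\bmod k\nu_0$, so its image in $S$ is a $j$-th power. Hence the class of $c$ in the cokernel of $\Phi$ is a $j$-th power, for every $j$. This cokernel is a finitely generated abelian group, so the class is trivial.
\end{proof}

\subsection{Classification up to finite quotients}\label{sec:classification}

\begin{thm}\label{thm:main}
Let $\Gamma,\Gamma'$ be GBS graphs with non-elementary groups $G,G'$. Then $G$ and $G'$ have the same finite quotients if and only if $\Gamma$ and $\Gamma'$ have isomorphic invariants.
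\end{thm}
\begin{proof}
One direction is Proposition \ref{prop:counting}. For the other, let $\varphi:\wh G\to\wh{G'}$ be an isomorphism. Apply Proposition \ref{prop:vertex} to $\varphi$ and $\varphi^{-1}$. We get $\sigma=\sigma'$, a matching, and units $u_v\in\wh\Z^\times$, such that $\varphi^{\pm1}(a_v)$ is conjugate to $a_{\beta v}^{d_vu_v}$ for all $v\in V\sqcup V'$.

For an edge $e$, the elements $a_{\iota e}^{\psi(\bar e)}$ and $a_{\tau e}^{\psi(e)}$ are conjugate. Hence so are
\[
a_{\beta\iota e}^{\psi(\bar e)d_{\iota e}u_{\iota e}}\quad\text{and}\quad a_{\beta\tau e}^{\psi(e)d_{\tau e}u_{\tau e}}.
\]
Applying $\varphi$ and $\varphi^{-1}$ in succession shows that $a_v$ is conjugate to $a_{\beta\beta v}^{d_vd_{\beta v}u_vu_{\beta v}}$. By Lemma \ref{lem:conjugacy}, the $u_v$ satisfy the hypothesis of Proposition \ref{prop:descent}. So the system has a solution, and Lemma \ref{lem:system} gives an equivariant bijection $f:X(\Gamma)\to X(\Gamma')$.

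Let $v\in V$, and let $r$ be a non-zero integer. The map $f$ sends the orbit of $r[v]$ to that of $rd_v[\beta v]$. The map $\varphi$ sends the closed subgroup generated by $a_v^r$ to a conjugate of the one generated by $a_{\beta v}^{rd_v}$. Thus $f$ and $\varphi$ have the same effect on every term of $\chi(\Gamma)$. By Proposition \ref{prop:euler}, $f$ takes $\chi(\Gamma)$ to $\chi(\Gamma')$.
\end{proof}

\begin{thm}\label{thm:algorithm}
The problem of deciding whether two GBS graphs, with labels written in binary, give groups with the same finite quotients lies in {\rm NP}. In particular, it is decidable.
\end{thm}
\begin{proof}
We describe a certificate that can be checked in polynomial time. It begins with the prime factorizations of the labels. From these one computes $\sigma$, using a basis of cycles, and then $h$.

To compute $\nu$, fix $p\in\sigma$ and start from the constant function $x=\sum_ev_p\psi(e)$. Whenever the left side of \eqref{eq:order} exceeds the right side for some oriented edge $e$, decrease $x(\tau e)$ by one. The inequality $x\ge v_p\circ\nu$ is preserved, so the process stops at $v_p\circ\nu$ after polynomially many steps. The values of $h$ and $\nu$ have polynomial length, and the images of the $\delta(e)$ in $S$ can now be computed.

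By Lemma \ref{lem:elementary}, $G$ is elementary exactly when $\sigma=\emptyset$ and the Euler characteristic $\sum_v1/h(v)-\sum_{e\in E^+}1/h(e)$ of $G_1$ is non-negative. By the same lemma, an elementary group and a non-elementary one never have the same finite quotients. The three elementary groups are distinguished by their abelianizations, which are computable in polynomial time. We may thus assume that both groups are non-elementary, and we must certify that the invariants are isomorphic.

Suppose that they are, by a map $f$, and take the matching of Lemma \ref{lem:system}. Let $\rho$ be the factor by which $f$ multiplies heights. Any $[w]$ with $w\in V'$ is a multiple of some $f[v]$, so $1/h(w)\ge\rho/h(v)$ and $\rho\le\max h$. The same argument bounds $\rho^{-1}$. Since $(d_v)_\pi=\rho^{\pm1}h(\beta v)/h(v)$ and $(d_v)_\sigma$ divides $\nu_0$, the matching has polynomial size. We add it to the certificate. The condition $f(\chi(\Gamma))=\chi(\Gamma')$ depends only on the matching, and can be checked with Lemma \ref{lem:normal-form}.

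It remains to certify that the system is solvable. Consider one equation $m(s)[v,x]=[w,y]$. Choose a path $\gamma_0$ in $\Gamma_x$ from $v$ to $w$, and loops $\gamma_1,\dots,\gamma_b$ generating $\pi_1(\Gamma_x,v)$, using a maximal tree. By Lemma \ref{lem:normal-form}, the equation holds if and only if
\[
m(s)\,\delta(\gamma_0)\,\delta(\gamma_1)^{z_1}\cdots\delta(\gamma_b)^{z_b}\,x=y
\]
for some integers $z_1,\dots,z_b$. This is a linear equation in a quotient of $S$.

The group $S$ is the product of $\Z^{|\sigma|}$ and a finite abelian group of order at most $2\nu_0$. In coordinates, we therefore have a system of linear Diophantine equations of polynomial size. If it is solvable, it has a solution of polynomial size \cite[Chapter 5]{Sch86}, and we add this solution to the certificate. We record elements of $\Lambda^\times$ by signs and exponent vectors, and elements of $(\Z/\nu_0)^\times$ by residues. The displayed equations can then be checked in polynomial time by modular exponentiation.
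\end{proof}

\begin{rmk}\label{rmk:GI}
Let $B$ be a connected bipartite graph with white and black vertices and at least three edges. Form a GBS graph with one vertex for each edge of $B$. Join the edges at each white vertex along a path with all labels $2$, and the edges at each black vertex along a path with all labels $3$. The invariant of this graph depends only on $B$. Conversely, it determines $B$: the orbits of least height correspond to the edges of $B$, and multiplication by $2$ and by $3$ recovers their endpoints. So graph isomorphism reduces to the problem of Theorem \ref{thm:algorithm}.
\end{rmk}

\section{Profinite rigidity}

We now ask when the invariant determines the group. We show that it does for unimodular graphs, and we find all GBS groups with the invariant of $\BS(m,n)$ for coprime $m,n$. Together these results give Theorem \ref{intro:rigidity}. We end with examples where rigidity fails.

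\subsection{Unimodular graphs}

The next proof extends the slide argument of Bridson and Piwek \cite{BP24} from positive labels to labels with signs.

\begin{prop}\label{prop:unimodular}
Reduced unimodular GBS graphs with isomorphic invariants are related by sign-changes and slides.
\end{prop}
\begin{proof}
Here $R=\Z$, and $X(\Gamma)$ is a quotient of the set $V\times\Z$ of \emph{points}. We regard an edge as the unordered pair of points $(\iota e,\psi(\bar e))$, $(\tau e,\psi(e))$, up to a simultaneous change of sign. If $P,P'$ are the ends of an edge, then a slide along it moves an end of another edge from $kP$ to $kP'$. Slides change neither the relation $\sim$ on points nor the orbit of any edge.

STEP 1: Identifying the vertices. An edge with a label $\pm1$ is a loop, and by unimodularity its other label is also $\pm1$. So the class $[v]$ is contained in $\{(v,1),(v,-1)\}$. It follows that the non-zero classes that are not proper multiples are exactly the $\pm[v]$, and that distinct vertices give distinct orbits. After sign-changes we may thus assume that $V=V'$ and that the given isomorphism fixes each $[v]$. The two graphs then define the same relation $\sim$ on $V\times\Z$. Since their Euler divisors agree, they have the same number of edges in each orbit.

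STEP 2: Matching the edges. Give the point $(v,r)$ the height $|r|/h(v)$, where $h$ is computed in $\Gamma$. The two ends of an edge of either graph have the same height. We make the edges of the two graphs coincide in order of increasing height. Suppose that this has been done for heights less than $\theta$, and let $\approx$ be the relation generated by the multiples of those edges. An end of an edge of height $\theta$ can be slid to any $\approx$-equivalent point. On points of height $\theta$, the relation $\sim$ is generated by $\approx$ and the edges of height $\theta$.

Fix an orbit $\pm\xi$ of height $\theta$. Let $\Omega$ be the finite set of $\approx$-classes in $\xi\cup-\xi$, which carries the involution $\omega\mapsto-\omega$. Choose representatives $\omega_0,\dots,\omega_l\subseteq\xi$ for $\Omega/\pm$. If some class is fixed by the involution, take $\omega_0$ to be such a class.

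In either GBS graph, the edges in the orbit $\pm\xi$ form a connected graph on $\Omega/\pm$. Choose a maximal tree in it, and slide ends along this tree towards $\pm\omega_0$. We arrive at one edge $(\omega_0,\pm\omega_i)$ for each $i=1,\dots,l$, with all remaining edges of the form $(\omega_0,\pm\omega_0)$. There are three cases.
\begin{itemize}
\item If $\xi\neq-\xi$, then all signs are $+$, since the ends of an edge are $\sim$-equivalent.
\item If $\omega_0=-\omega_0$, then all signs can be taken to be $+$.
\item Otherwise $\xi=-\xi$ and no class is fixed. Some edge must then be $(\omega_0,-\omega_0)$, for otherwise $\omega_0$ and $-\omega_0$ would not be $\sim$-equivalent. Sliding along this edge, we make the sign of every other edge $+$.
\end{itemize}
In each case the result depends only on $\Omega$, on $\sim$ and on the number of edges. It is therefore the same for both graphs. Further slides along lower edges make the corresponding edges coincide. Only edges in the orbit $\pm\xi$ have moved, so we can treat the orbits one at a time. This completes the induction.
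\end{proof}

\subsection{Coprime Baumslag--Solitar groups}

\begin{prop}\label{prop:coprime}
Let $m,n$ be coprime integers with $|mn|>1$. The group of a reduced GBS graph $\Gamma$ has the same finite quotients as $\BS(m,n)$ if and only if $\Gamma$ is a cycle $e_1,\dots,e_\ell$ with
\[
\Big(\prod_i\psi(\bar e_i),\ \prod_i\psi(e_i)\Big)=\pm(m,n).
\]
\end{prop}
\begin{proof}
For such a cycle, $\sigma$ is the set of primes dividing $mn$, and $h=1$. For $p\in\sigma$, equation \eqref{eq:order} shows that $v_p\circ\nu$ is monotone around the cycle, hence constant. It then shows that this constant is zero. So the class set is $\Lambda$ modulo multiplication by powers of $n/m$, all cells lie in one orbit, and $\chi=0$. This applies in particular to the standard graph of $\BS(m,n)$, and Proposition \ref{prop:counting} gives one implication.

Conversely, suppose that the finite quotients agree. By Lemma \ref{lem:elementary}, Theorem \ref{thm:main} and Lemma \ref{lem:intrinsic}, the graph $\Gamma$ has $\nu=1$, $\chi(\Gamma)=0$ and $\Delta(\Gamma)=\gen{n/m}$. The vanishing of $\chi(\Gamma)$ gives $|V|=|E^+|$ and $\prod_vh(v)=\prod_{e\in E^+}h(e)$. So $\Gamma$ has exactly one cycle.

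Orient the cycle in either direction, and orient all other edges away from it. Then $\tau:E^+\to V$ is a bijection, so $\prod_{e\in E^+}\psi(e)_\pi=1$. Thus the labels on the cycle, and the labels at vertices of valence one, involve only primes in $\sigma$.

Suppose that $v$ has valence one. As $\Gamma$ is reduced, some $p\in\sigma$ divides the label at $v$. The function equal to $p$ at $v$ and to $1$ elsewhere is then an order function, contradicting $\nu=1$. So $\Gamma$ is a cycle $e_1,\dots,e_\ell$.

Suppose that a prime $p$ divides both $\prod_i\psi(\bar e_i)$ and $\prod_i\psi(e_i)$. Going around the cycle, we find $i,j$ such that $p$ divides $\psi(e_i)$ and $\psi(\bar e_j)$, but no label on the arc from $\tau e_i$ to $\iota e_j$. The function equal to $p$ on the vertices of this arc, and to $1$ elsewhere, is an order function. This again contradicts $\nu=1$. So the two products are coprime. Their ratio generates $\gen{n/m}$, and the statement follows after reversing the cycle if necessary.
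\end{proof}

\begin{thm}\label{thm:rigidity}
Let $G,G'$ be GBS groups with the same finite quotients. If $G$ is residually finite, then $G\cong G'$.
\end{thm}
\begin{proof}
Represent both groups by reduced graphs. If $G$ is elementary, then so is $G'$ by Lemma \ref{lem:elementary}, and we compare abelianizations. Otherwise both are non-elementary. By \cite{Lev15}, either $G$ is unimodular, or $G=\BS(1,n)$ with $|n|\ge2$. In the first case we apply Theorem \ref{thm:main} and Proposition \ref{prop:unimodular}. In the second, Proposition \ref{prop:coprime} shows that $\Gamma'$ is a cycle in which every edge has a label $\pm1$. Being reduced, it is a single loop, and its labels are $\pm(1,n)$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{ex}
Residual finiteness is not necessary for rigidity. If $p$ is prime and $n\neq0$ is coprime to $p$, then Proposition \ref{prop:coprime} shows that $\BS(p,n)$ is distinguished from every other GBS group by its finite quotients. This includes the non-Hopfian group $\BS(2,3)$.
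\end{ex}

\begin{ex}
Consider two graphs, each with one vertex and two loops. The labels of the loops are $(3^3,2^{11}3^{13})$ and $(2^3,2^{18}3^{13})$ in the first graph, and $(3^3,2^63^4)$ and $(2^3,2^{28}3^3)$ in the second. Ascari, Casals-Ruiz and Kazachkov \cite{ACK25b} show that the groups are not isomorphic, because their limit angles differ. Both graphs have $\sigma=\{2,3\}$, $h=\nu=1$, and modular group $\Delta=\{2^i3^j:7\text{ divides }i+j\}$. In both cases the class set is $\Z[1/6]/\Delta$, and the Euler divisor is $-\orb[v]$. So the groups have the same finite quotients, and the limit angle is not a profinite invariant.
\end{ex}

\begin{ex}
For $j\ge1$ let
\[
L_j=\gen{a,b,t\mid t^{-1}a^2t=a^3,\ a^{6^j}=b^2}.
\]
Here $\sigma=\{2,3\}$ and $h=1$. The function $\nu$ equals $2$ at the vertex of $b$, and $1$ on all other cells. The class set is $\Z[1/6]\times\Z/2$ modulo the relation $(x,0)\sim(\tfrac32x,0)$, and the Euler divisor is $\orb(1,1)-\orb(1,0)$. The standard graph of $\BS(4,6)$ has the same invariant.

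The modular group $\gen{3/2}$ contains no integer other than $1$, so any two reduced graphs for $L_j$ are related by slides and sign-changes \cite{For06}. The only available slides multiply the label $6^j$ by powers of $3/2$. Hence the $L_j$ are pairwise non-isomorphic, and infinitely many GBS groups have the same finite quotients as $\BS(4,6)$.
\end{ex}

\end{document}
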